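\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\Fpbar}{\overline{\mathbf{F}}_p}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Zss}{\cZ_{\mathrm{ss}}}
\newcommand{\rZss}{Z_{\mathrm{ss}}}
\newcommand{\ru}{{\underline{r}}}
\newcommand{\tru}{{\underline{\tilde r}}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\eps}{\varepsilon}
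\newcommand{\ur}{\mathrm{ur}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\GL}{GL}

\title[Inclusions between crystalline loci: a short proof]{A short proof of the classification of inclusions between $p$-bounded crystalline loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K/\Qp$ be unramified of degree $f>1$, with $p$ odd. Kansal, Levin and Savitt have determined the inclusions among the reduced crystalline loci of $p$-bounded Hodge type in the rank two Emerton--Gee stack for $K$, and among their sets of closed points. We give a short proof of their results in full. The argument tests an inclusion at a single, explicitly chosen semisimple representation. From the resulting base $p$ carries it reads off a sequence of operations leading from one Hodge type to the other.
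\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results and reductions}
Let $p$ be an odd prime and $K$ the unramified extension of $\Qp$ of degree $f>1$, with absolute Galois group $G_K$ and inertia group $I_K$. The representations $\rhobar:G_K\to\GL_2(\Fpbar)$ are the $\Fpbar$-points of the moduli stack $\cX_2$ of Emerton and Gee \cite{EG}. Those with a crystalline lift of prescribed Hodge--Tate weights form a closed substack. For $p$-bounded weights, a number of inclusions among these substacks were found in \cite{BBH}, and Kansal, Levin and Savitt \cite{KLS} then determined all of them. This note gives a simpler proof of their classification.

Index the embeddings $\kappa_i:K\hookrightarrow\Qpbar$ by $\Z/f\Z$, so that $\kappa_{i+1}^p=\kappa_i$ on the residue field. The cyclotomic character has Hodge--Tate weight $-1$.

\begin{defn}
A \emph{$p$-bounded Hodge type} is a tuple $\ru=(r_{i,1},r_{i,2})_{i\in\Z/f\Z}$ of pairs of integers whose \emph{gaps} $u_i:=r_{i,1}-r_{i,2}$ lie in $[0,p]$. All Hodge types in this note are $p$-bounded. We call $\ru$ \emph{regular} if no gap is zero. For $\lambda\in\Z^{\Z/f\Z}$ put $\ru+\lambda=(r_{i,1}+\lambda_i,r_{i,2}+\lambda_i)_i$.

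The constant tuples $(0,0)$, $(1,0)$, $(p-1,0)$, $(p,0)$ are denoted $\ur$, $\BT$, $\crit$, $\St$. Their translates are called \emph{scalar}, \emph{Barsotti--Tate}, \emph{critical} and \emph{Steinberg} respectively.
\end{defn}

Let $\cZ(\ru)$ be the reduced closed substack of $\cX_2$ whose $\Fpbar$-points are the $\rhobar$ admitting a crystalline lift with labeled Hodge--Tate weights $\ru$. Let $\Zss(\ru)$ be the set of semisimple such $\rhobar$. As $\ru$ varies, the $\cZ(\ru)$ and the $\Zss(\ru)$ form two sets $Z$ and $\rZss$, partially ordered by inclusion. An inclusion in either one is \emph{simple} if it is proper and no member lies strictly in between.

Twisting by crystalline characters shows that $\cZ(\ru)$ is unchanged when $\ru$ is translated by an element of
\[
\Lambda=\Big\{\lambda\in\Z^{\Z/f\Z}:\ \sum_i p^{-i}\lambda_i\equiv0\pmod{p^f-1}\Big\}.
\]
We write $\ru\equiv\ru'$ if $\ru'\in\ru+\Lambda$. A pair $(\ru,\ru')$ \emph{has type} $(\ur,\crit)$ if $\ru\equiv\ur+\lambda$ and $\ru'\equiv\crit+\lambda$ for one and the same $\lambda$. The types $(\BT,\St)$ and $(\St,\BT)$ are defined in the same way.

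\begin{defn}[\cite{BBH}, indexed as in \cite{KLS}]\label{def:operations}
The operations $\mu_j,\theta_j,\nu_j$ replace the entries of $\ru$ at $j$ and $j+1$ as follows, and leave the other entries alone.
\[
\begin{array}{cccc}
\toprule
 & \text{at } j & \text{at } j+1 & \text{\emph{valid} when}\\
\midrule
\mu_j & (r_{j,1}-1,r_{j,2}) & (r_{j+1,1}+p,r_{j+1,2}) & u_j>0,\ u_{j+1}=0\\
\theta_j & (r_{j,1},r_{j,2}-1) & (r_{j+1,1}+p,r_{j+1,2}) & u_j<p,\ u_{j+1}=0\\
\nu_j & (r_{j,1},r_{j,2}-1) & (r_{j+1,2}+p,r_{j+1,1}) & u_j=0\\
\bottomrule
\end{array}
\]
We call $\mu_j$ \emph{invertible} when $(u_j,u_{j+1})=(1,0)$, and $\nu_j$ \emph{invertible} when $(u_j,u_{j+1})=(0,p)$. These two undo each other up to $\equiv$.

Write $\ru\preceq\ru'$ if a possibly empty sequence of valid operations takes $\ru$ into $\ru'+\Lambda$. Write $\ru\sim\ru'$ if invertible operations suffice; this is an equivalence relation.
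\end{defn}

The following inclusions are known.

\begin{prop}\label{prop:known}\leavevmode
\begin{enumerate}
\item If $g_j\in\{\mu_j,\theta_j,\nu_j\}$ is valid for $\ru$, then $\cZ(\ru)\subseteq\cZ(g_j(\ru))$. In particular $\ru\sim\ru'$ implies $\cZ(\ru)=\cZ(\ru')$.
\item $\cZ(\BT+\lambda)\subsetneq\cZ(\St+\lambda)$.
\item $\Zss(\BT+\lambda)=\Zss(\St+\lambda)$ and $\cZ(\ur+\lambda)\subseteq\cZ(\crit+\lambda)$.
\end{enumerate}
\end{prop}

Part (i) is \cite[Cor.~5.3]{BBH}, and (ii) follows from \cite[Thm.~8.6.2]{EG} or \cite[Thm.~1.2]{CEGS}. We recall the easy proof of (iii) in \S\ref{ss:notation}. The results to be proved are the next two theorems.

\begin{thm}[{\cite[Thms.~1.9, 1.10, 1.12, Prop.~1.15(i)]{KLS}}]\label{thm:stacks}\leavevmode
\begin{enumerate}
\item $\cZ(\ru)=\cZ(\ru')$ exactly when $\ru\sim\ru'$.
\item Every simple inclusion in $Z$ is of the form $\cZ(\ru)\subsetneq\cZ(g_j(\ru))$ with $g_j$ valid, or comes from a pair of type $(\ur,\crit)$ or $(\BT,\St)$.
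\item Pairs of these two types give simple inclusions. If $g_j$ is valid and non-invertible, then $\cZ(\ru)\subsetneq\cZ(g_j(\ru))$. This inclusion fails to be simple exactly when $g_j=\theta_j$ and $\theta_j(\ru)$ is Steinberg, or when
\begin{equation}\label{eq:nonsimple}
u_j=u_{j+1}=0\quad\text{and}\quad(u_{j-1}=1\ \text{ or }\ u_{j+2}=p).
\end{equation}
\item For pairs not of type $(\St,\BT)$, the inclusions $\cZ(\ru)\subseteq\cZ(\ru')$ and $\Zss(\ru)\subseteq\Zss(\ru')$ are equivalent.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Thm.~1.14]{KLS}}]\label{thm:ss}\leavevmode
\begin{enumerate}
\item $\Zss(\ru)=\Zss(\ru')$ exactly when $\ru\sim\ru'$ or $(\ru,\ru')$ has type $(\BT,\St)$ or $(\St,\BT)$.
\item Every simple inclusion in $\rZss$ is of the form $\Zss(\ru)\subsetneq\Zss(g_j(\ru))$ with $g_j$ valid, or comes from a pair of type $(\ur,\crit)$.
\item Pairs of type $(\ur,\crit)$ give simple inclusions. If $g_j$ is valid and non-invertible, then $\Zss(\ru)\subsetneq\Zss(g_j(\ru))$. This inclusion fails to be simple exactly when \eqref{eq:nonsimple} holds.
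\end{enumerate}
\end{thm}

We reach both theorems through the following form of the classification (compare \cite[Cor.~1.11]{KLS}), which we prove first.

\begin{thm}\label{thm:criterion}
We have $\Zss(\ru)\subseteq\Zss(\ru')$ if and only if $\ru\preceq\ru'$ or $(\ru,\ru')$ has type $(\ur,\crit)$, $(\BT,\St)$ or $(\St,\BT)$.
\end{thm}

Our starting point is the carry equation of \cite[Lem.~2.1]{KLS}. A point common to $\Zss(\ru)$ and $\Zss(\ru')$ gives a congruence between two base $p$ expansions, hence a sequence of small carries, and the parities of the carries do not depend on the point. The proof in \cite{KLS} divides into six cases according to the signs of the carries at one standard point. In four of these it selects an operation $g_j$ and verifies, by comparing the carries at various points, that all of $\Zss(g_j(\ru))$ lies in $\Zss(\ru')$. Further arguments deal with scalar points, critical types, $f=2$, and properness.

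The new step here is to choose the point in terms of both $\ru$ and $\ru'$. Reducing the carry equation modulo $p$ shows that one sign choice at each index $i$ with $0<u_i<p$ prevents the carry at $i$ from being positive (\S\ref{sec:carries}). After a normalization of $\ru$, carries with this property can be removed one at a time by valid operations (\S\ref{sec:operations}). The induction therefore concerns one sequence of integers, and no inclusion has to be checked along the way. Properness then follows by counting zero gaps (\S\ref{sec:noninvertible}). As a by-product, an inclusion of stacks can be decided at one explicit closed point (Corollary~\ref{cor:one-point}).

Several smaller ingredients also have precedents. Points chosen in terms of $\ru$ alone are used in \cite[\S2.2]{KLS} to exclude particular configurations. Our signs play the role of the Weyl group element in the usual parametrization of tame inertial types \cite{Herzig,GHS}. Our normalization, which removes consecutive gaps $(0,p)$, has a counterpart in \cite[\S3]{KLS} and is used in the proof of \cite[Thm.~1.5]{KLSlgc}, a result on intersections of the loci $\cZ(\ru)$. We assume no result proved in \cite{KLS} or \cite{KLSlgc}. The outside inputs are Proposition~\ref{prop:known}(i),(ii) and Theorem~\ref{thm:GLS}, all of which are inputs to \cite{KLS} as well.

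We first dispose of the stacks.

\begin{prop}\label{prop:reduction}
Theorems~\ref{thm:ss} and~\ref{thm:criterion} imply Theorem~\ref{thm:stacks}.
\end{prop}

\begin{proof}
Given Proposition~\ref{prop:known}, part (iv) follows from Theorem~\ref{thm:criterion}, and part (i) from Theorem~\ref{thm:ss}(i). For (ii), let $\cZ(\ru)\subsetneq\cZ(\ru')$ be simple and not of type $(\ur,\crit)$ or $(\BT,\St)$. Then $\ru\preceq\ru'$ by Theorem~\ref{thm:criterion}. In the resulting chain of inclusions exactly one is proper, and that one is the given inclusion.

For (iii), a proper inclusion of sets $\Zss$ gives a proper inclusion of stacks, by (iv). The converse holds outside type $(\BT,\St)$, by Theorem~\ref{thm:ss}(i). So if $\ru$ is not Barsotti--Tate and $\ru'$ is not Steinberg, the pair $(\ru,\ru')$ gives a simple inclusion in $Z$ exactly when it does in $\rZss$, and Theorem~\ref{thm:ss}(iii) applies.

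Two cases remain. A stack between $\cZ(\BT+\lambda)$ and $\cZ(\St+\lambda)$ has the same semisimple points as both, so it equals one of them by Theorem~\ref{thm:ss}(i). If $g_j(\ru)=\St+\lambda$, then $g_j=\theta_j$, since the other operations cannot produce the gap $p$ at $j$. Moreover $\Zss(\ru)\subsetneq\Zss(\BT+\lambda)$, whence $\cZ(\ru)\subsetneq\cZ(\BT+\lambda)\subsetneq\cZ(\St+\lambda)$.
\end{proof}

\subsection{Statement of AI use}
The argument and text of this note were produced by a language model. The proof uses no computer calculation and has not been formalized.

\subsection{Notation and further preliminaries}\label{ss:notation}

\subsubsection{Gaps and sums}
Let $n\in\{f,2f\}$. Write $\delta_j$ for the standard basis vectors of $\Z^{\Z/n\Z}$, and define an endomorphism $\partial$ of this group by
\[
(\partial x)_i=px_{i-1}-x_i .
\]
The cokernel of $\partial$ is presented by the relations $\delta_j=p\delta_{j+1}$, so $\delta_j\mapsto p^{-j}$ identifies it with $\Z/(p^n-1)\Z$. In particular $\partial$ is injective, and for $n=f$ its image is $\Lambda$. Tuples indexed by $\Z/f\Z$ are extended periodically to $\Z/2f\Z$ when necessary.

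A Hodge type $\ru$ is determined by its gaps $u_i$ and its \emph{sums} $s_i:=r_{i,1}+r_{i,2}$. The gaps and sums of $\ru'$ are written $u'$ and $s'$, and similarly for other decorations. Then $\ru\equiv\ru'$ means that $u=u'$ and $s'-s\in2\Lambda$. In these coordinates the three operations have a common description: the valid operations at $j$ are exactly the substitutions
\begin{equation}\label{eq:move}
(u_j,u_{j+1})\longmapsto(u_j\pm1,\ p-u_{j+1}),\qquad s\longmapsto s+\partial\delta_j
\end{equation}
for which $u_ju_{j+1}=0$ and the new gap $u_j\pm1$ lies in $[0,p]$.

\subsubsection{Semisimple points}
Let $\omega'_i$, for $i\in\Z/2f\Z$, be the fundamental characters of $I_K$ of level $2f$. They are indexed compatibly with the $\kappa_i$, so that $(\omega'_{i+1})^p=\omega'_i$. Thus $\prod_i(\omega'_i)^{a_i}$ is trivial exactly when $a$ is in the image of $\partial$.

A \emph{profile} is a tuple $\eps\in\{\pm1\}^{\Z/2f\Z}$ such that $\eps_i\eps_{i+f}$ is independent of $i$. (The values $1$ and $-1$ of this product correspond to niveau $1$ and niveau $2$.) Put
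\[
\chi(\ru,\eps)=\prod_{i\in\Z/2f\Z}(\omega'_i)^{-(s_i+\eps_iu_i)/2}.
\]
The representation $\chi(\ru,\eps)\oplus\chi(\ru,-\eps)$ extends to a semisimple representation of $G_K$, either a sum of characters or an induction from the unramified quadratic extension. We use the following result in the normalization recalled in \cite[Thm.~1.18]{KLS}.

\begin{thm}[\cite{GLS,CEGS}]\label{thm:GLS}
A semisimple $\rhobar$ lies in $\Zss(\ru)$ if and only if $\rhobar|_{I_K}\cong\chi(\ru,\eps)\oplus\chi(\ru,-\eps)$ for some profile $\eps$.
\end{thm}

If $\Zss(\ru)$ meets $\Zss(\ru')$, comparing determinants gives $s'-s=\partial c$ for some $c\in\Z^{\Z/2f\Z}$. As $\partial$ is injective, $c$ is $f$-periodic. Hence
\begin{equation}\label{eq:det}
\Zss(\ru)\subseteq\Zss(\ru')\quad\Longrightarrow\quad s'-s\in\Lambda.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:known}(iii)]
After twisting, assume $\lambda=0$. Since $(\omega'_i)^p=\omega'_{i-1}$, we have $\chi(\St,\eps)=\chi(\BT,(\eps_{i+1})_i)$, which gives the first claim. The points of $\cZ(\ur)$ are unramified, and the unramified representations form a family over $\GL_2$, parametrized by the image of Frobenius. Over the dense set of diagonalizable matrices this family lies in $\cZ(\crit)$, by Theorem~\ref{thm:GLS} for a constant profile. Since $\cZ(\crit)$ is closed, it contains the whole family.
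\end{proof}

\section{Adapted carries}\label{sec:carries}

\subsection{The carry equation}

\begin{defn}
An \emph{adapted carry} from $\ru$ to $\ru'$ consists of signs $w_i\in\{\pm1\}$ and integers $y_i\in[-2,2]$, indexed by $\Z/f\Z$, such that $s'-s-\partial y\in2\Lambda$ and, for all $i$,
\begin{gather}
y_i\le0\quad\text{if }0<u_i<p,\tag{A}\label{A}\\
w_iy_i=y_i\quad\text{if }u_i\in\{0,p\},\tag{B}\label{B}\\
u'_i=|u_i-py_{i-1}+w_iy_i|.\tag{C}\label{C}
\end{gather}
\end{defn}

\begin{lemma}\label{lem:local}
Suppose that signs $w_i$ and integers $y_i\in[-2,2]$, indexed by $\Z/f\Z$ or by $\Z/2f\Z$, satisfy \eqref{A}, \eqref{B} and \eqref{C}.
\begin{enumerate}
\item If $y_{i-1}<0$, then $y_{i-1}=-1$, $u_i+w_iy_i\le0$, and $y_i\le0$.
\item If $y_i>0$ and $u_i>0$, then $u_i=p$ and $y_{i-1}>0$.
\item We have $y_i=0$ if and only if $y_i$ is even and $u'_i\equiv\pm u_i\pmod p$.
\end{enumerate}
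\end{lemma}

\begin{proof}
(i) By \eqref{C} we have $u_i+p|y_{i-1}|+w_iy_i\le p$. Since $|y_i|<p$, the first two claims follow. If $y_i$ were positive, \eqref{A} and \eqref{B} would make $w_iy_i$ positive, contrary to the second claim.

(ii) By \eqref{A} we have $u_i=p$, so $u_i+w_iy_i>p$ by \eqref{B}. Now \eqref{C} and $u'_i\le p$ force $y_{i-1}>0$.

(iii) One direction is clear from \eqref{C}. If $y_i$ is even and nonzero, then $y_i=2$ by (i). So $p\mid u_i$ by \eqref{A}, while $u'_i\equiv\pm2\not\equiv0\pmod p$ by \eqref{C}.
\end{proof}

\subsection{The test representation}
Suppose that $s'-s=\partial c$ with $c\in\Z^{\Z/f\Z}$. Let $m_i\in\{1,2\}$ have the same parity as $c_i$. If $u_i\in\{0,p\}$, put $w_i=1$. If $0<u_i<p$, choose $w_i\in\{\pm1\}$ so that
\begin{equation}\label{eq:choice}
(u_i+w_im_i)^2\not\equiv(u'_i)^2\pmod p.
\end{equation}
This is possible because $(u_i+m_i)^2-(u_i-m_i)^2=4u_im_i$ is prime to $p$. Define $\eps_0=1$ and $\eps_{i+1}=w_i\eps_i$. Then $\eps_i\eps_{i+f}=w_0\cdots w_{f-1}$ for all $i$, so $\eps$ is a profile.

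\begin{defn}
A \emph{test representation} for $(\ru,\ru')$ is any $\rhobar\in\Zss(\ru)$ with $\rhobar|_{I_K}\cong\chi(\ru,\eps)\oplus\chi(\ru,-\eps)$, for a profile $\eps$ constructed in this way.
\end{defn}

\begin{prop}\label{prop:test}
Let $\ru$ be non-Steinberg. Suppose that $s'-s\in\Lambda$ and that a test representation for $(\ru,\ru')$ lies in $\Zss(\ru')$. Then there is an adapted carry from $\ru$ to $\ru'$.

In particular, by \eqref{eq:det}, this conclusion holds if $\Zss(\ru)\subseteq\Zss(\ru')$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:GLS}, $\chi(\ru,\eps)=\chi(\ru',\eps')$ for some profile $\eps'$. Therefore $(s'+\eps'u')-(s+\eps u)=2\partial a$ for some $a\in\Z^{\Z/2f\Z}$. With $x=c-2a$ this reads
\[
\eps'_iu'_i=\eps_iu_i-px_{i-1}+x_i.
\]
Put $y_i=\eps_{i+1}x_i$, so that $y_i\equiv c_i\pmod2$. Multiplying the displayed equation by $\eps_i$ and taking absolute values gives \eqref{C} for all $i\in\Z/2f\Z$.

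Let $M=\max_i|y_i|$, and suppose that $M\ge3$. Whenever $|y_{i-1}|=M$ we have
\[
pM\le u_i+u'_i+|y_i|\le2p+M\le pM,
\]
so $u_i=p$ and $|y_i|=M$. Repeating this shows that $\ru$ is Steinberg, which was excluded. Hence $M\le2$.

Condition \eqref{B} holds by the choice of $w$. If $0<u_i<p$ and $y_i>0$, then $y_i=m_i$ by parity, and \eqref{C} contradicts \eqref{eq:choice}. This proves \eqref{A}.

It remains to make $y$ periodic modulo $f$, as its parities already are. If $y$ has no zero entry, then by Lemma~\ref{lem:local}(i) its entries all equal $-1$ or all lie in $\{1,2\}$, and so $y$ is $f$-periodic. If $y_k=0$, then $y_{k+f}=0$ by Lemma~\ref{lem:local}(iii). In that case replace $y$ with the $f$-periodic tuple that agrees with it at $k,\dots,k+f$. This preserves the parities, and the three conditions at $i=k+1,\dots,k+f$. Finally $s'-s-\partial y=\partial(c-y)\in2\Lambda$.
\end{proof}

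\section{From carries to operations}\label{sec:operations}

\begin{prop}\label{prop:descent}
Suppose there is an adapted carry $(w,y)$ from $\ru$ to $\ru'$ satisfying the following strengthening of \eqref{A}:
\begin{equation}
y_i\le0\quad\text{if }u_i>0.\tag{A$'$}\label{Aprime}
\end{equation}
Then either $\ru\preceq\ru'$, or else $y$ has no zero entry and $(\ru,\ru')$ has type $(\ur,\crit)$ or $(\BT,\St)$.
\end{prop}

\begin{proof}
We use induction on the number of nonzero entries of $y$. If $y=0$ then $\ru\equiv\ru'$. Suppose that $y\ne0$. Unless the second conclusion holds, we will find an index $j$ with $y_j\ne0$ such that:
\begin{enumerate}[label=(\alph*)]
\item a sequence of $|y_j|$ valid operations at $j$ takes $\ru$ to a type $\tru$ with
\[
\tilde u_j=|u_j+w_jy_j|,\qquad\tilde u_{j+1}=|u_{j+1}-py_j|;
\]
\item either $y_{j-1}=0$ or $u_j+w_jy_j\ge0$;
\item either $y_{j+1}=0$, or else $u_{j+1}=0$ and $y_j,y_{j+1}<0$.
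\end{enumerate}

Granting this, put $\tilde y=y-y_j\delta_j$. We check that $(w,\tilde y)$ is an adapted carry from $\tru$ to $\ru'$ satisfying \eqref{Aprime}. The condition on sums holds because $\tilde s=s+|y_j|\partial\delta_j$. The other conditions change only at $j$ and $j+1$. There \eqref{C} becomes
\[
u'_j=|\tilde u_j-py_{j-1}|,\qquad u'_{j+1}=|\tilde u_{j+1}+w_{j+1}y_{j+1}|,
\]
and these follow from the old equations by (b) and (c) respectively. Conditions \eqref{Aprime} and \eqref{B} hold at $j$ because $\tilde y_j=0$. They hold at $j+1$ because (c) and the old \eqref{B} give $w_{j+1}y_{j+1}=y_{j+1}\le0$. As $\tilde y$ has a zero entry, induction now gives $\ru\preceq\tru\preceq\ru'$.

To find $j$ we distinguish two cases. Note that if $y=\pm(1,\dots,1)$, then $s'-s\in(p-1,\dots,p-1)+2\Lambda$. For such $y$, the types $(\ur,\crit)$ and $(\BT,\St)$ can therefore be recognized from the gaps alone.

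\medskip
\textbf{Some entry of $y$ is negative.} Let $N=\{i:y_i<0,\ u_{i+1}=0\}$. By Lemma~\ref{lem:local}(i), every negative entry equals $-1$. By the same lemma, if $y_{i-1}<0$ and $i-1\notin N$, then $y_i=w_iy_i=-1$ and $u_i=1$. So if $N$ is empty, then $(y_i,u_i,u'_i)=(-1,1,p)$ for all $i$, and the pair has type $(\BT,\St)$. If $N=\Z/f\Z$, then \eqref{B} and \eqref{C} give $(y_i,u_i,u'_i)=(-1,0,p-1)$ for all $i$, and the pair has type $(\ur,\crit)$.

Otherwise choose $j\in N$ with $j-1\notin N$. Then $y_j=-1$ and $u_{j+1}=0$. The integer $|u_j+w_jy_j|$ differs from $u_j$ by $1$, and it is at most $p$ by \eqref{B}. So (a) follows from \eqref{eq:move}. If $u_j>0$ then (b) is clear. If $u_j=0$, then $y_{j-1}\ge0$ because $j-1\notin N$, and $u'_j=py_{j-1}+1\le p$ forces $y_{j-1}=0$. Finally (c) holds because $y_{j+1}\le0$ by Lemma~\ref{lem:local}(i).

\medskip
\textbf{No entry of $y$ is negative.} If all entries are positive, then $u_i=0$ and $u'_i=py_{i-1}-y_i$ for all $i$. Since $2p-2>p$, this forces $y_i=1$ and $u'_i=p-1$ for all $i$, and the pair has type $(\ur,\crit)$.

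Otherwise choose $j$ with $y_j>0$ and $y_{j+1}=0$. Then $u_j=0$ and $w_jy_j=y_j$, so (b) and (c) hold. If $y_j=1$, then $\nu_j$ gives (a). If $y_j=2$, then $u'_{j+1}=2p-u_{j+1}$ forces $u_{j+1}=p$, and (a) is given by
\[
(0,p)\xrightarrow{\ \nu_j\ }(1,0)\xrightarrow{\ \theta_j\ }(2,p).\qedhere
\]
\end{proof}

\begin{example}
Take $f=3$, $u=(0,p-1,0)$, $u'=(2,p,p)$ and $c=(2,1,0)$. The test signs are $w=(1,-1,1)$, and $y=(2,-1,0)$ satisfies the carry equation. Removing the entry $-1$ and then the entry $2$ gives
\[
(0,p-1,0)\xrightarrow{\ \theta_1\ }(0,p,p)\xrightarrow{\ \nu_0\ }(1,0,p)\xrightarrow{\ \theta_0\ }(2,p,p).
\]
\end{example}

Call $\ru$ \emph{normalized} if it is non-Steinberg and $(u_{i-1},u_i)\ne(0,p)$ for all $i$.

\begin{cor}\label{cor:one-point}
Suppose that $\ru$ is normalized and $s'-s\in\Lambda$, and let $\rhobar$ be a test representation for $(\ru,\ru')$. The following are equivalent:
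\begin{enumerate}
\item $\rhobar\in\Zss(\ru')$;
\item $\ru\preceq\ru'$, or $(\ru,\ru')$ has type $(\ur,\crit)$ or $(\BT,\St)$;
\item $\cZ(\ru)\subseteq\cZ(\ru')$.
\end{enumerate}
\end{cor}

\begin{proof}
Proposition~\ref{prop:known} shows that (ii) implies (iii), and clearly (iii) implies (i). Assume (i), and take an adapted carry from Proposition~\ref{prop:test}. If $y_i$ and $u_i$ are both positive, then $u_i=p$ and $y_{i-1}>0$ by Lemma~\ref{lem:local}(ii). Also $u_{i-1}>0$, because $\ru$ is normalized. Repeating this would show that $\ru$ is Steinberg. Hence \eqref{Aprime} holds, and Proposition~\ref{prop:descent} gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The conditions are sufficient by Proposition~\ref{prop:known}. Conversely, suppose that $\Zss(\ru)\subseteq\Zss(\ru')$.

If $\ru$ is non-Steinberg, apply invertible operations $(0,p)\mapsto(1,0)$ for as long as possible. Each lowers the number of gaps equal to $p$, so we arrive at a normalized $\tru\sim\ru$. By \eqref{eq:det} and Corollary~\ref{cor:one-point}, either $\ru\preceq\tru\preceq\ru'$ or $(\tru,\ru')$ has type $(\ur,\crit)$ or $(\BT,\St)$. In the latter cases $\tru$ has constant gaps, so no operation was applied and $\tru=\ru$.

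If $\ru=\St+\lambda$, apply the preceding paragraph to $\BT+\lambda$, which has the same semisimple points. No operation is valid for $\BT+\lambda$, so $\ru'\equiv\BT+\lambda$ or $\ru'\equiv\St+\lambda$, as required.
\end{proof}

\section{Non-invertible operations}\label{sec:noninvertible}

Let $z(\ru)$ be the number of zero gaps of $\ru$. Invertible operations preserve $z$. By \eqref{eq:move}, any other valid operation at $j$ makes the gaps at $j$ and $j+1$ both positive. It therefore lowers $z$ by $2$ if $u_j=u_{j+1}=0$, and by $1$ otherwise.

\begin{lemma}\label{lem:zeros}
If $\Zss(\ru)\subseteq\Zss(\ru')$, then $z(\ru)\ge z(\ru')$, and the following are equivalent:
\begin{enumerate}
\item $z(\ru)=z(\ru')$;
\item $\ru\sim\ru'$, or $(\ru,\ru')$ has type $(\BT,\St)$ or $(\St,\BT)$;
\item $\Zss(\ru)=\Zss(\ru')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Theorem~\ref{thm:criterion} and the count above give the inequality, and show that (i) implies (ii). Proposition~\ref{prop:known} shows that (ii) implies (iii). The inequality, applied in both directions, shows that (iii) implies (i).
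\end{proof}

Thus an inclusion that lowers $z$ by $1$ is simple in $\rZss$. The next proposition treats the operations that lower $z$ by $2$. The first two paragraphs of its proof follow \cite[\S\S1.1, 6]{KLS}.

\begin{prop}\label{prop:double}
Suppose that $u_j=u_{j+1}=0$, and put $\ru'=\theta_j(\ru)=\nu_j(\ru)$. Then $\Zss(\ru)\subsetneq\Zss(\ru')$ is simple if and only if $u_{j-1}\ne1$ and $u_{j+2}\ne p$.
\end{prop}

\begin{proof}
If $u_{j-1}=1$ or $u_{j+2}=p$, then $f\ge3$ and we may apply the corresponding sequence below:
\begin{gather*}
(1,0,0)\xrightarrow{\mu_{j-1}}(0,p,0)\xrightarrow{\ \mu_j\ }(0,p-1,p)\xrightarrow{\nu_{j-1}}(1,1,p),\\
(0,0,p)\xrightarrow{\nu_{j+1}}(0,1,0)\xrightarrow{\ \nu_j\ }(1,p-1,0)\xrightarrow{\theta_{j+1}}(1,p,p).
\end{gather*}
By \eqref{eq:move} the last term lies in $\ru'+\Lambda$. By Lemma~\ref{lem:zeros} the third term gives a set strictly between $\Zss(\ru)$ and $\Zss(\ru')$.

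Now let $u_{j-1}\ne1$ and $u_{j+2}\ne p$, and suppose that $\Zss(\ru)\subsetneq\Zss(\ru'')\subsetneq\Zss(\ru')$. Then $z(\ru'')=z(\ru)-1>0$. So Theorem~\ref{thm:criterion} gives $\ru\preceq\ru''$, by a sequence with exactly one non-invertible operation. Our hypotheses allow no invertible operation on $\ru$ at $j-1$, $j$ or $j+1$. An invertible operation at any other index commutes with $\theta_j$. It also preserves the hypotheses, since it can change $u_{j-1}$ only to $0$ or $p$, and $u_{j+2}$ only to $0$ or $1$. Replacing the three types with equivalent ones, we may therefore assume that $\ru''=g_k(\ru)$ with $g_k$ valid and non-invertible. Then $u''_k,u''_{k+1}>0$, and $k\ne j$ because $g_k$ lowers $z$ by only $1$.

As $\ru''$ is not regular, Proposition~\ref{prop:test} gives an adapted carry $(w,y)$ from $\ru''$ to $\ru'$. Since $s'-s''=\partial(\delta_j-\delta_k)$, the entry $y_i$ is odd exactly when $i\in\{j,k\}$. For every other $i$, both $u'_i$ and $u''_i$ lie in $\{u_i,p-u_i\}$, so $y_i=0$ by Lemma~\ref{lem:local}(iii). Now neither sign is possible for $y_k$.
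\begin{itemize}
\item If $y_k<0$, then Lemma~\ref{lem:local}(i) gives $0<u''_{k+1}\le|y_{k+1}|<p$. Hence $k+1=j$. But then $u''_{k+1}=p-u_j=p$.
\item If $y_k>0$, then Lemma~\ref{lem:local}(ii) gives $u''_k=p$ and $y_{k-1}>0$. Hence $k=j+1$. But then $u_k=0$ and $u''_k=1$.\qedhere
\end{itemize}
\end{proof}

\section{The main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:stacks} and~\ref{thm:ss}]
By Proposition~\ref{prop:reduction}, only Theorem~\ref{thm:ss} remains. Part (i) follows from Lemma~\ref{lem:zeros} and Proposition~\ref{prop:known}.

(ii) Let $\Zss(\ru)\subsetneq\Zss(\ru')$ be simple and not of type $(\ur,\crit)$. Then $\ru\preceq\ru'$ by Theorem~\ref{thm:criterion}. Exactly one step in the resulting chain of inclusions is proper, and that step is the given inclusion.

(iii) The inclusions in question lower $z$, so they are proper by Lemma~\ref{lem:zeros}. A valid operation always produces a gap equal to $1$ or $p$, so it never produces a critical type. By Theorem~\ref{thm:criterion}, an inclusion $\Zss(\ru)\subseteq\Zss(\crit+\lambda)$ therefore forces $\ru\equiv\ur+\lambda$ or $\ru\equiv\crit+\lambda$. Hence pairs of type $(\ur,\crit)$ give simple inclusions. A non-invertible valid operation at $j$ with $(u_j,u_{j+1})\ne(0,0)$ lowers $z$ by $1$, so it gives a simple inclusion by Lemma~\ref{lem:zeros}. The case $(u_j,u_{j+1})=(0,0)$ is Proposition~\ref{prop:double}.
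\end{proof}

\end{document}
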